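# Solving the Bose-Hubbard model with certified neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedforward neural networks reproduce Bose-Hubbard ground states in numerical tests [H. Saito, J. Phys. Soc. Jpn. **86**, 093001 (2017)], but without a guarantee of accuracy. We prove such a guarantee for unfrustrated hopping on any graph, any potential, and any repulsion. If the local energy stays within $\delta$ of a constant on and next to a Metropolis run of polynomial length, then, with high confidence, that constant is within $O(N\delta)$ of the $N$-particle ground-state energy. No spectral gap, overlap, or equilibration is assumed, and the factor $N$ is optimal. On connected graphs, deep networks of polynomial size that pass this test can be constructed in randomized polynomial time.

---

Artificial neural networks are now widely used as variational wave functions [1]. Saito applied a feedforward network to the Bose-Hubbard model and found good agreement with exact diagonalization for 11 sites and with the Gutzwiller approximation for $9\times9$ sites [2]. Later architectures improved the accuracy [3, 4], and the best results we know reach $20\times20$ sites [5].

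A variational calculation gives only an upper bound on the ground-state energy $E_0$. For large systems, its quality is judged from the energy variance, whose relation to the error is empirical [5, 6]. The classical lower bounds need information that sampling does not supply. Those of Temple and Weinstein require knowledge of the spectrum [7], and that of Barta requires the local energy at all of the exponentially many configurations [8]. Random-walk verifiers for exact ground states [9, 10] or guiding states [11] establish that $E_0$ is low, but not that a trial state is nearly optimal. Deep Boltzmann machines represent gapped ground states efficiently [12], but their amplitudes are hard to evaluate in general.

In this Letter, we show that for repulsive bosons it suffices to check Barta's condition on sampled configurations and their neighbors. This gives a two-sided error bound for any network (Theorems 1 and 2). We also bound the error by the variance alone for a slightly modified Hamiltonian (Theorem 3), and we construct networks that pass the test (Theorem 4). All results are analytical.

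We consider $N\ge1$ bosons on $M\ge2$ sites with

$$
H=-\sum_{i\ne j}J_{ij}a_i^\dagger a_j+\sum_i\Big[V_in_i+\frac U2n_i(n_i-1)\Big],\tag{1}
$$

where $J_{ij}=J_{ji}\ge0$ and $U\ge0$. A constant shift makes $V_i\ge0$. The diagonal part $D(\mathbf n)$ lies between $0$ and $D_0=N\max_iV_i+N^2U/2$. Define

$$
\Lambda=D_0+N\max_i\sum_jJ_{ij},\qquad k=NM.
$$

In the Fock basis, $D_0-H$ has nonnegative entries and norm at most $\Lambda$. Hence $0\le\langle\chi|H|\chi\rangle-E_0\le\Lambda$ for every nonnegative unit vector $\chi$.

We also use $K=\sum_{i,j}a_i^\dagger a_j$, whose spectrum lies in $[0,k]$, and $H_\eta=H-\eta K$. The ground-state energy of $H_\eta$ satisfies $E_0-\eta k\le E_0(\eta)\le E_0$. Inequalities between vectors or matrices are entrywise, $\succeq$ denotes the operator order, and $x_\pm=\max(\pm x,0)$.

The network takes $\mathbf n$ as input, has hidden layers of tanh units, and has a linear output $u(\mathbf n)$. Its normalized wave function is $\psi\propto e^u>0$. We omit the phase output of Ref. [2], since removing a phase cannot raise the energy. The local energy is

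$$
E_L(\mathbf n)=(H\psi)(\mathbf n)/\psi(\mathbf n).
$$

Averages $\langle\cdots\rangle$ are over $\psi^2$, and $\bar E=\langle E_L\rangle$ is the variational energy. Let $\mathcal N(\mathbf n)$ consist of $\mathbf n$ and all configurations obtained by moving one particle to *any* site. It has at most $M^2$ elements. Put $E_*(\mathbf n)=\min_{\mathbf m\in\mathcal N(\mathbf n)}E_L(\mathbf m)$. For a tolerance $0<\delta\le\Lambda$, put

$$
Z=8k\Lambda/\delta,\qquad \zeta=\delta Z^{-10}.
$$

**Theorem 1.** *If $\psi>0$ satisfies $\langle(\bar E-\delta-E_*)_+^2\rangle\le\zeta^2$, then*

$$
\bar E-18N\delta\le E_0\le\bar E .
$$

The hypothesis is an average over $\psi^2$, which a slowly mixing sampler could misjudge. The next theorem removes this concern. Consider a Metropolis chain for $\psi^2$ with symmetric proposals, in which every move with $J_{ij}>0$ is proposed with probability at least $M^{-2}$. Fix a starting point $\mathbf n_0$ and a claimed energy $E$ with $|E|\le2\Lambda$. Call $\mathbf n$ *good* if $|E_L(\mathbf m)-E|\le\delta/3$ for all $\mathbf m\in\mathcal N(\mathbf n)$.

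**Theorem 2.** *If $|E-E_0|>19N\delta$, then for every $\psi>0$ the probability that $\mathbf n_0,\dots,\mathbf n_S$ are all good is at most $\exp(-SZ^{-24})/\psi(\mathbf n_0)$.*

Let $W$ be the sum of the absolute output weights. There are at most $2^{N+M}$ configurations, so $\psi(\mathbf n_0)\ge e^{-2W}2^{-(N+M)/2}$. A single run of length $S\ge Z^{24}[2W+N+M+\ln(1/\alpha)]$ therefore accepts a wrong claim with probability at most $\alpha$.

**Theorem 3.** *Let $0<\eta\le\Lambda/k$ and $\kappa=2\Lambda/\eta$. For every $\psi>0$, the mean $\bar E_\eta$ and standard deviation $\sigma$ of $H_\eta$ in $\psi$ satisfy*

$$
\bar E_\eta-E_0(\eta)\le C\sigma,\qquad C=14Nk\kappa(1+\ln\kappa).
$$

**Theorem 4.** *Suppose that the couplings are rational and the hopping graph is connected, and let $0<\varepsilon\le\Lambda$. A randomized algorithm outputs, with probability at least $1-\alpha$, a tanh network with $|E_L(\mathbf n)-E_0|\le\varepsilon$ for every $\mathbf n$. The running time, the network size, and $W$ are polynomial in $N$, $M$, $\Lambda/\varepsilon$, $\ln(1/\alpha)$, and the input length.*

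For $\varepsilon=\delta/6$ and $E=E_L(\mathbf n_0)$, this network passes the test of Theorem 2 with certainty. If $H$ has a gap $\Delta_1$, its squared overlap with the ground state is at least $1-\varepsilon/\Delta_1$.

First, we prepare three lemmas. We repeatedly use Barta's bound in the following form: if $w$ is diagonal, $\psi>0$, and $(H+w-E)\psi\ge0$, then $H+w\succeq E$. It follows by taking the inner product with a nonnegative ground state of $H+w$.

**Lemma 1.** *Let $A$ be symmetric with nonnegative entries and norm $\lambda\le\Gamma$. Suppose that any two indices are joined by at most $d$ steps along entries of size at least $\Gamma/\kappa$, where $\kappa\ge1$. Put $B=2d(1+\ln\kappa)$. For $t\ge B/\Gamma$, entrywise,*

$$
e^{t\lambda-B}\le e^{tA}\le e^{t\lambda},\qquad
|Ae^{tA}-\lambda e^{tA}|\le2\sqrt{B\Gamma/t}\;e^{tA}.\tag{2}
$$

*Proof.* The bound $e^{tA}\le e^{t\lambda}$ holds for all $t\ge0$. Every entry of $e^{dA/\Gamma}\ge(1+A/\Gamma)^d$ is at least $\kappa^{-d}$. Splitting off this factor on both sides gives

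$$
e^{tA}\ge\kappa^{-2d}\operatorname{Tr}e^{(t-2d/\Gamma)A}\ge e^{t\lambda-B}.
$$

An entry of $e^{tA}$ is a power series in $t$ with nonnegative coefficients, so its logarithm $g(t)$ is convex in $\ln t$. Comparing $t$ with $te^{\pm x}$ gives

$$
\frac{t\lambda(1-e^{-x})-B}{x}\le tg'(t)\le\frac{t\lambda(e^x-1)+B}{x}.
$$

Take $x=\sqrt{B/\Gamma t}\le1$ and use $|e^{\pm x}-1\mp x|\le x^2$. ∎

The next lemma is the main step, and it is where $U\ge0$ enters. It combines a loop representation of the type used for quantum spins [13] with the path-encoding idea of Jerrum and Sinclair [14]. Flipping a loop gradually would ordinarily change the particle number. We avoid this by keeping both ends of the flipped arc at equal times, using the mountain-climbing argument [15].

**Lemma 2.** *Let $w\ge0$ be diagonal, let $H_w=H+w$, and put $G_r=\langle\mathbf n|e^{-T(H+rw)}|\mathbf m\rangle$. Then*

$$
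\begin{aligned}
2(G_2G_0-G_1^2)\le\int_0^T\!ds\sum_{i,j}\,
&\langle\mathbf n|e^{-(T-s)H_w}\{w,a_i^\dagger a_j\}e^{-sH_w}|\mathbf m\rangle\\
\times\,&\langle\mathbf n|e^{-(T-s)H}a_j^\dagger a_ie^{-sH}|\mathbf m\rangle .
\end{aligned}\tag{3}
$$

*Proof.* Take two copies of the system, and regard them as $2N$ bosons with positions $x_p$ and colors red (r) or blue (b). Only particles of equal color interact. Two bosons on one site are symmetric in color. On symmetric wave functions, the total Hamiltonian therefore equals

$$
\sum_p h_p+U\sum_{p<p'}\delta_{x_px_{p'}}\Big(1-\tfrac12|\omega\rangle\langle\omega|_{pp'}\Big),
\qquad|\omega\rangle=|\mathrm{rb}\rangle+|\mathrm{br}\rangle,
$$

where $h$ is the one-particle Hamiltonian. The boundary state $|\mathbf n\rangle\otimes|\mathbf n\rangle$ is a positive multiple of the symmetrization of a product of $N$ pairs, each pair occupying one site in the color state $|\omega\rangle$. The same holds for $\mathbf m$.

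Expand the propagator in a Dyson series in the hopping terms and the terms containing $|\omega\rangle\langle\omega|$. A *diagram* consists of $2N$ world lines with finitely many hops and contacts, together with pairings at times $0$ and $T$. Since $J_{ij},U\ge0$, the diagrams carry a nonnegative measure $d\mu$, which is independent of the colors.

A coloring is allowed if lines keep their colors except at contacts, and the following pairs have opposite colors: the two lines entering a contact, the two lines leaving it, and the paired ends. Joining all these pairs produces closed loops. Along a loop, the color changes exactly when the direction of time reverses. Thus each loop has two colorings, which can be chosen independently. Every coloring has $N$ red lines at each time.

For a coloring $c$, let $w_c(s)$ be the value of $w$ on the red configuration at time $s$, and put $f(c)=\exp[-\int_0^Tw_c(s)\,ds]\le1$. Let $\bar c$ have all colors reversed, and let $c^\gamma$ have only the loop $\gamma$ reversed. Then

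$$
2(G_2G_0-G_1^2)=\int d\mu\sum_c[f(c)-f(\bar c)]^2
\le\int d\mu\sum_\gamma\sum_c|f(c)-f(c^\gamma)|.\tag{4}
$$

The inequality follows from $|f(c)-f(\bar c)|\le1$ by reversing the loops one at a time, each reversal being a bijection on colorings.

Fix a diagram and a loop $\gamma$. Cut $\gamma$ into segments at all event times of the diagram, including $0$ and $T$. Choose a lowest and a highest point of $\gamma$ in time, which divide it into two branches. Form a graph whose vertices are pairs of cut points at equal times, one on each branch. Its edges are pairs of segments in the same time interval.

Suppose that the two points of a vertex have $u,u'$ upward and $v,v'$ downward segments in their branches. The degree is then $uu'+vv'$. If both points are interior to their branches, $u+v=u'+v'=2$, and the degree is even. If exactly one is an endpoint, the degree is 2. The bottom pair and the top pair have degree 1. They are the only vertices of odd degree, so a simple path joins them.

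Move two markers along this path, and reverse the colors of the arc between them that contains the lowest point. This deforms $c$ continuously into $c^\gamma$. The markers are always at a common time $s$, so the arc crosses any other time equally often in both directions. The intermediate coloring $c'$ therefore still has $N$ red lines. It differs from an allowed coloring only in that a red and a blue line exchange colors at time $s$. During the motion,

$$
|df/ds|\le f(c')\,[w_{c'}(s-0)+w_{c'}(s+0)].
$$

The path uses each pair of segments at most once. Moreover, the diagram, the time $s$, the two marked lines, and $c'$ determine $\gamma$ and $c$. The right side of Eq. (4) is thus at most the sum over all diagrams and colorings with one color exchange, integrated over its time and weighted by the last expression.

This sum is the two-copy propagator with $w$ added to the red Hamiltonian and with one insertion of $\{w,X\}$, where $X$ sums the color exchange over all pairs of particles. In second quantization, with $a_i$ for red and $b_i$ for blue,

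$$
X=\sum_{i,j}a_i^\dagger b_j^\dagger b_ia_j=\sum_{i,j}(a_i^\dagger a_j)(b_j^\dagger b_i).
$$

Each term factorizes between the copies, which gives Eq. (3). ∎

**Lemma 3.** *Let $0<\eta\le\Lambda/k$, $\kappa=2\Lambda/\eta$, $B=2N(1+\ln\kappa)$, and $T\ge B/2\Lambda$. Let $w\ge0$ be diagonal, with $L=H_\eta+w-E\succeq0$. If $\chi\ge0$ is a unit vector, $\xi\ge\chi$, and $L\xi\ge0$, then*

$$
e^{-T\langle\chi|L+w|\chi\rangle}\le e^{B-T[E-E_0(\eta)]}+3\kappa T\langle\xi|wK|\xi\rangle.\tag{5}
$$

*Proof.* Up to a constant, $H_\eta-E$ has the form of Eq. (1), so Lemma 2 applies to it. Lemma 1 applies to $A=D_0-H_\eta$ with $\Gamma=2\Lambda$ and $d=N$. It gives $G_0\ge e^{T[E-E_0(\eta)]-B}$ and $Ae^{TA}\le3\Gamma e^{TA}$.

Since $a_j^\dagger a_i\le A/\eta$ entrywise, the second factor in Eq. (3) is at most $3\kappa G_0$. Dividing by $2G_0$, we obtain

$$
G_2\le\frac{G_1^2}{G_0}+\frac{3\kappa}{2}\int_0^Tds\,\langle\mathbf n|e^{-(T-s)L}\{w,K\}e^{-sL}|\mathbf m\rangle .
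$$

Multiply by $\chi(\mathbf n)\chi(\mathbf m)$ and sum. Jensen's inequality bounds the left side from below by the left side of Eq. (5). Since $L\succeq0$, we have $G_1\le1$ and $\sum\chi(\mathbf n)G_1\chi(\mathbf m)\le1$, which bounds the first term on the right. Finally, $e^{-sL}$ has nonnegative entries and $L\xi\ge0$, so $e^{-sL}\chi\le e^{-sL}\xi\le\xi$. This bounds the last term. ∎

*Proof of Theorem 3.* Take $E=\bar E_\eta$, $\chi=\xi=\psi$, and $w=(E-H_\eta\psi/\psi)_+$. Then $L\psi\ge0$, and $L\succeq0$ by Barta's bound. Also, $\langle\psi|L+w|\psi\rangle=2\langle w\rangle\le\sigma$ and $\langle\psi|wK|\psi\rangle\le k\sigma$.

Suppose that $\Delta=E-E_0(\eta)>0$. Since $\Delta\le2\Lambda$, we may take $T=2B/\Delta$. Equation (5) gives $1-e^{-B}\le(1+3\kappa k)T\sigma$. With $\kappa\ge2k\ge4$, this implies $\Delta\le7\kappa kB\sigma=C\sigma$. ∎

Next, we treat the original Hamiltonian. The term $\eta K$ now appears only inside the proof. For diagonal $w$, write $w_*(\mathbf n)=\max_{\mathbf m\in\mathcal N(\mathbf n)}w(\mathbf m)$.

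**Proposition.** *Let $w\ge0$ be diagonal with $H+w\succeq E$. Let $\chi\ge0$ be a unit vector with*

$$
\langle\chi|H|\chi\rangle\le E+\delta,\qquad\|w_*\chi\|\le\zeta,\qquad\|[(H+w-E)\chi]_-\|\le\zeta .
$$

*Then $\langle\chi|H|\chi\rangle-E_0\le18N\delta$.*

*Proof.* We may assume $18N\delta\le\Lambda$, since the claim is otherwise automatic. Then $Z\ge288$. Choose

$$
\eta=2\Lambda Z^{-6},\qquad T=\delta^{-1}\ln Z .
$$

Thus $\kappa=Z^6$, $\eta k=\delta Z^{-5}/4$, $B\le13N\ln Z$, and $T\ge B/2\Lambda$. We apply Lemma 3 with $E-\delta$ in place of $E$, so that $L=H_\eta+w-E+\delta\succeq\delta/2$. The matrix $L^{-1}=\int_0^\infty e^{-sL}ds$ has nonnegative entries. Define

$$
b=\eta K\chi+[(H+w-E)\chi]_-,\qquad\rho=L^{-1}b\ge0,\qquad\xi=\chi+\rho .
$$

Then $L\xi\ge\delta\chi\ge0$, $\|b\|\le\delta Z^{-5}/2$, and $\|\rho\|\le Z^{-5}$.

We have $E\le\langle\chi|H+w|\chi\rangle\le D_0+\delta$. The equation $L\rho=b$ therefore gives

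$$
0\le w\rho\le b+(D_0-H_\eta)\rho,
$$

and hence $\|w\rho\|\le3\Lambda Z^{-5}$. Because $K$ moves at most one particle, $wK\chi\le Kw_*\chi$, so $\|wK\chi\|\le k\zeta$. Consequently,

$$
\begin{aligned}
\langle\xi|wK|\xi\rangle&=\langle w\chi|K\xi\rangle+\langle\rho|wK\chi\rangle+\langle w\rho|K\rho\rangle\\
&\le3k\zeta+3k\Lambda Z^{-10}\le\tfrac12\delta Z^{-9}.
\end{aligned}
$$

The last term of Eq. (5) is thus at most $\frac32Z^{-3}\ln Z\le Z^{-2}/4$. The left side is at least $e^{-2T(\delta+\zeta)}\ge Z^{-2}/2$. Using $E_0(\eta)\le E_0$, we find

$$
T(E-\delta-E_0)\le B+\ln(4Z^2)\le(13N+3)\ln Z .
$$

Therefore $\langle\chi|H|\chi\rangle-E_0\le(13N+5)\delta\le18N\delta$. ∎

*Proof of Theorem 1.* Take $\chi=\psi$, $E=\bar E-\delta$, and $w=(E-E_L)_+$. Then $(H+w-E)\psi\ge0$, so $H+w\succeq E$. Since $w_*=(E-E_*)_+$, the Proposition applies. ∎

*Proof of Theorem 2.* Let $\Omega$ be the set of good configurations, which we may assume is nonempty. Restrict the transition matrix $P$ to $\Omega$. The restriction is self-adjoint in $\ell^2(\psi^2)$. By the Perron-Frobenius theorem, its norm $r$ is an eigenvalue with a normalized eigenvector $g\ge0$, which we extend by zero. The probability in the theorem is at most $r^S/\psi(\mathbf n_0)$. It therefore suffices to show that $1-r<Z^{-24}$ implies $|E-E_0|\le19N\delta$.

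Put $\chi=g\psi$ and $H'=H-E_L$, so that $H'\succeq0$ by Barta's bound. Writing $a_{\mathbf{nm}}=-\langle\mathbf n|H|\mathbf m\rangle\ge0$ for $\mathbf n\ne\mathbf m$, we have

$$
(H'\chi)(\mathbf n)=\sum_{\mathbf m\ne\mathbf n}a_{\mathbf{nm}}\psi(\mathbf m)[g(\mathbf n)-g(\mathbf m)].
$$

In a nonzero term, $\mathbf n$ or $\mathbf m$ is good, so $E_L(\mathbf n)\ge-3\Lambda$. Then

$$
a_{\mathbf{nm}}\psi(\mathbf m)/\psi(\mathbf n)\le D(\mathbf n)-E_L(\mathbf n)\le4\Lambda .
$$

Since also $a_{\mathbf{nm}}\le\Lambda$, such a term satisfies

$$
a_{\mathbf{nm}}^2\psi(\mathbf m)^2\le16\Lambda^2\min[\psi(\mathbf n)^2,\psi(\mathbf m)^2]\le16\Lambda^2M^2\psi(\mathbf n)^2P_{\mathbf{nm}} .
$$

The Cauchy-Schwarz inequality and the identity $\sum\psi(\mathbf n)^2P_{\mathbf{nm}}[g(\mathbf n)-g(\mathbf m)]^2=2(1-r)$ give

$$
\|H'\chi\|^2\le32\Lambda^2M^4(1-r)\le\zeta^2 .
$$

Now set $E'=E-\delta/3$ and $w=(E'-E_L)_+$. Then $H+w\succeq E'$, $w_*\chi=0$, and $(H+w-E')\chi\ge H'\chi$. As $\chi$ is supported on $\Omega$, we also have $E'\le\langle\chi|H|\chi\rangle\le E'+\delta$. The Proposition yields $E'-18N\delta\le E_0\le E'+\delta$, as required. ∎

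We turn to the construction of the network. Reducing a quantum partition function to matchings is an idea of Bravyi and Gosset [16]. Polynomial-time algorithms are also known for Heisenberg ferromagnets and for Fermi-Hubbard models with Kramers symmetry (see Ref. [17] and references therein). Here we need every amplitude to small relative error. We use the theorem of Jerrum, Sinclair, and Vigoda [18]: the permanent of a nonnegative rational matrix can be approximated to relative error $\epsilon$, with probability at least $3/4$, in time polynomial in the input length and $1/\epsilon$.

*Proof of Theorem 4.* Apply Lemma 1 to $A=D_0-H$ with $\Gamma=\Lambda$, $d=NM$, and $\kappa=\Lambda/J_{\min}$, where $J_{\min}$ is the smallest nonzero hopping. Take a rational $T\ge16B\Lambda/\varepsilon^2$ of that order.

In first quantization, let $\Phi_t=e^{-tH}\mathbf 1$, where $\mathbf 1$ is the constant function of the positions $x=(x_1,\dots,x_N)$. The Fock amplitudes of $\Phi_T$ are

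$$
\phi(\mathbf n)=\Big(N!\Big/\prod_in_i!\Big)^{1/2}\Phi_T(x).
$$

By Eq. (2), the local energy of $\phi$ is everywhere within $\varepsilon/2$ of $E_0$. Changing $\ln\phi$ by at most $\epsilon=\varepsilon/16\Lambda$ at each configuration changes it by at most $2\Lambda(e^{2\epsilon}-1)\le\varepsilon/2$. It remains to compute $\ln\phi$ to this accuracy.

Let $\tau=T/\ell$ with $N^2\tau\Lambda$ small, and define

$$
y_{ij}=\delta_{ij}(1-\tau V_i)+\tau J_{ij}\ge0,\qquad q=\lceil(\tau U+\tau^2\Lambda^2)^{-1}\rceil,
$$

with $J_{ii}=0$. Give each site $q$ slots. If every particle picks a slot on its site at random, the probability that no two coincide is

$$
I(x)=\prod_i\prod_{r=0}^{n_i-1}\Big(1-\frac rq\Big)=1-\frac{\tau U}2\sum_in_i(n_i-1)+O(N^2\tau^2\Lambda^2).
$$

From $A\mathbf 1\le\Lambda\mathbf 1$ we get $A\Phi_t\le\Lambda\Phi_t$. Hence any product of $j$ hopping, potential, or interaction operators maps $\Phi_t$ to a function bounded in absolute value by $\Lambda^j\Phi_t$. Expansion in $\tau$ then shows that $R=y^{\otimes N}I$ satisfies, pointwise,

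$$
R\Phi_t=[1+O(N^2\tau^2\Lambda^2)]\,\Phi_{t+\tau}.
$$

Since $R$ has nonnegative entries, $\ln(R^\ell\mathbf 1)=\ln\Phi_T+O(N^2\Lambda^2T^2/\ell)$. A polynomial $\ell$ makes this error at most $\epsilon/4$.

Form a directed graph with $N$ sources located at the sites $x_p$, followed by $\ell$ layers of $Mq$ slots and then $N$ sinks. A source or slot at site $i$ is joined to each slot at site $j$ in the next layer with weight $y_{ij}/q$. Each slot of the last layer is joined to each sink with weight 1. The total weight of systems of $N$ vertex-disjoint paths from sources to sinks is $N!\,(R^\ell\mathbf 1)(x)$.

Index rows by sources and slots, and columns by slots and sinks. Enter the edge weights, and enter 1 wherever a slot meets itself. The graph is acyclic, so the permanent of this nonnegative matrix is exactly that total weight.

Run the algorithm of Ref. [18] $O(N+M+\ln(1/\alpha))$ times and take the median. The failure probability for each $\mathbf n$ is then at most $\alpha2^{-N-M}$. Following Adleman [19], draw the random bits once and fix them. With probability at least $1-\alpha$, we obtain a Boolean circuit of polynomial size that outputs $\ln\phi(\mathbf n)$ in binary, to accuracy $\epsilon/2$, for all $\mathbf n$.

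The input bits $\operatorname{sgn}(n_i-r+\frac12)$ and the Boolean gates on values $\pm1$ are signs of affine functions with a constant margin. Replace each sign by a tanh with gain logarithmic in the circuit size and $1/\epsilon$. By induction over the layers, every unit remains within any prescribed inverse-polynomial distance of its Boolean value. The output unit adds the binary digits with their place values. Since $|\ln\phi|$ is polynomially bounded, so is $W$, and the remaining error can be made at most $\epsilon/2$. ∎

A two-site example shows that the form of Theorem 1 cannot be substantially improved. Take $J=U=0$ and $V=(0,v)$, and let $\psi$ concentrate on $\mathbf n=(0,N)$. In the limit, the hypothesis holds with $\delta=v$, while $\bar E-E_0=Nv$. The factor $N$ is therefore optimal. The variance tends to zero in this limit, so neither the moves to arbitrary sites in Theorem 1 nor the term $\eta K$ in Theorem 3 can be dropped. If instead $U<0$ and $|U|(N-1)\ge v$, no single move lowers the energy, although $(N,0)$ is lower by $Nv$. Thus the absence of a sign problem is not enough, and repulsion is needed.

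Theorem 3 also bears on the trapping of the optimization observed in Ref. [2]. Suppose that the network is trained on $H_\eta$, which shifts energies by at most $\eta k$, with the exact stochastic-reconfiguration flow [20]. Along this flow,

$$
\frac{d\bar E_\eta}{dt}=-2\Big\|\Pi\Big(\frac{H_\eta\psi}{\psi}-\bar E_\eta\Big)\Big\|^2_{\ell^2(\psi^2)},
$$

where $\Pi$ projects onto the span of the centered derivatives of $u$ with respect to the parameters. If this projection retains a fraction $\nu$ of the variance throughout the flow, then $\Delta=\bar E_\eta-E_0(\eta)$ obeys $\dot\Delta\le-2\nu\Delta^2/C^2$. Hence $\Delta(t)\le C^2/(2\nu t)$ from any initial network. The flow can stall at a substantial error only when the parameter derivatives miss nearly all of the local-energy fluctuation.

In conclusion, the ground-state energy of the unfrustrated repulsive Bose-Hubbard model can be reached by a feedforward network of polynomial size, and a claimed value can be certified from both sides by one Metropolis run. The certificate applies to any positive wave function, however it was trained. The exponents have not been optimized, and the run lengths we prove are far beyond practical use. Theorem 4 uses a deep network whose weights are constructed directly. We have not shown that one hidden layer suffices, or that gradient descent finds such weights. Sharper run lengths for lattice systems and an extension to bosons in continuous space are natural next problems.

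**References**

1. G. Carleo and M. Troyer, Science **355**, 602 (2017).
2. H. Saito, J. Phys. Soc. Jpn. **86**, 093001 (2017).
3. H. Saito and M. Kato, arXiv:1709.05468.
4. M. Y. Pei and S. R. Clark, arXiv:2402.15424.
5. Z. Denis and G. Carleo, arXiv:2404.07869.
6. D. Wu et al., Science **386**, 296 (2024); arXiv:2302.04919.
7. G. Temple, Proc. R. Soc. London A **119**, 276 (1928); D. H. Weinstein, Proc. Natl. Acad. Sci. U.S.A. **20**, 529 (1934).
8. J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).
9. S. Bravyi and B. Terhal, SIAM J. Comput. **39**, 1462 (2009).
10. J. Jiang, arXiv:2309.10155.
11. S. Bravyi, arXiv:1402.2295.
12. X. Gao and L.-M. Duan, Nat. Commun. **8**, 662 (2017).
13. M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).
14. M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).
15. J. V. Whittaker, Can. J. Math. **18**, 873 (1966); J. E. Goodman, J. Pach, and C. K. Yap, Am. Math. Mon. **96**, 494 (1989).
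16. S. Bravyi and D. Gosset, Phys. Rev. Lett. **119**, 100503 (2017).
17. C. Rayudu, J. Takahashi, O. Parekh, and A. Zhao, arXiv:2611.10039. The Heisenberg result, due to Chen and Liu, is reviewed there.
18. M. Jerrum, A. Sinclair, and E. Vigoda, J. ACM **51**, 671 (2004).
19. L. Adleman, Proc. 19th IEEE Symp. Foundations of Computer Science, 1978, p. 75.
20. S. Sorella, Phys. Rev. B **64**, 024512 (2001).
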